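# Subdiffusion and anomalous thermalization in disordered Floquet chains at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

Simulations of disordered, periodically driven spin chains show subdiffusion and departures from the eigenstate thermalization hypothesis (ETH) at moderate disorder. Proofs of slow transport have so far required weak or sparse interactions, or singular coupling distributions. Can these restrictions be removed? We remove them for Heisenberg chains whose drive includes a quenched random rotation of each spin about the $z$ axis. The key is a nonperturbative golden-rule inequality, valid at all times. If a bond has transmission amplitude below $\varepsilon$ with probability at least of order $\varepsilon^\kappa$, the dynamical exponent is at least $1/2+2/\kappa$. Regular, bounded disorder gives $\kappa=1$, even with uniform exchange. The dynamical exponent is then at least $5/2$, and the autocorrelation exponent is at most $2/5$. The disorder-averaged variance of diagonal matrix elements is then at least of order $\mathcal N^{-1/2}$, where $\mathcal N$ is the Hilbert space dimension. No power-law correction to ETH can account for this.

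*Introduction.*—A generic driven quantum system heats up to infinite temperature. ETH describes this through the matrix elements of local operators between Floquet eigenstates, whose variance should be of order $1/\mathcal N$. If the magnetization is conserved, the late stage of relaxation is normally diffusive.

Roy, Bar Lev and Luitz [1] found that disorder changes both statements in a driven Heisenberg chain. For up to 27 spins they observed subdiffusion and an autocorrelation function decaying as $t^{-\gamma}$. On smaller chains they found non-Gaussian matrix elements. The near-diagonal variance followed the modified ETH scaling $L^{2\delta}/\mathcal N$, with $\delta=(1-\gamma)/(2\gamma)$, first proposed for static chains [2]. They conjectured that this regime is generic. The usual explanation of subdiffusion treats rare bottlenecks as classical resistors in series [3,4].

Rigorous results cover more restricted regimes. De Roeck, Huveneers and Olla proved subdiffusion for sufficiently sparse interactions [5]. De Roeck, Giacomin, Huveneers and Prośniak proved that the conductivity vanishes at sufficiently weak coupling [6]. Borgnia et al. proved many-body localization at weak coupling under a level-statistics assumption, and unconditionally for an Ising chain whose bond density diverges at zero [7]. Such a divergence also yields sub-ballistic Lieb-Robinson bounds [8].

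One obstacle to going further is easy to state. A norm estimate lets a bond of strength $\varepsilon$ transfer an amount $\varepsilon t$ in time $t$, whereas the golden rule predicts $\varepsilon^2t$. For regular disorder the norm estimate is too weak to exclude diffusion.

In this work we prove the golden-rule bound for all times, without assumptions on the spectrum or mixing of the rest of the chain. From it we derive subdiffusion, slow relaxation and the failure of ETH scaling. To our knowledge, these are the first such proofs for a driven Heisenberg chain with regular disorder and no small parameter. Our chains differ from the one simulated in Ref. [1], and our bounds are one-sided. Both points are taken up in the Discussion.

*Model.*—Consider an open spin-1/2 chain of even length $L$ with Floquet operator

$$U=e^{-i\sum_x\varphi_xS^z_x}\,V. \tag{1}$$

Here $V$ is a random unitary that conserves the total magnetization. The kick angles $\varphi_x$ are independent, uniform on $[0,2\pi)$, and independent of all other disorder. The same $U$ is applied in every period, and $t$ counts periods.

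Bond $b$ joins sites $b$ and $b+1$, and $N_b=\sum_{x\le b}S^z_x$. We assume that the even bonds carry independent random numbers $\varepsilon_b\ge\|[N_b,V]\|$ such that

$$\mathbb P(\varepsilon_b\le\varepsilon)\ge c_0\,\varepsilon^\kappa\quad(0<\varepsilon\le1),\qquad\text{and we set}\quad z=\frac12+\frac2\kappa . \tag{2}$$

Throughout, $0<\kappa\le2$. Constants hidden in $\lesssim$ and $\gtrsim$ may depend on the model parameters and on the order of a moment. They never depend on $L$, time, position or frequency.

Our main example is the random-field Heisenberg chain with exchange switched on alternately on even and odd bonds. With period $T=2\tau$,

$$V=e^{-i\tau H_{\rm odd}}e^{-i\tau H_{\rm even}},\qquad H_{\rm even/odd}=\sum_{b\ \rm even/odd}J_b\,\mathbf S_b\cdot\mathbf S_{b+1}+\sum_xh_xS^z_x, \tag{3}$$

where the $h_x$ are independent and uniform on $[-W,W]$. The two-spin Rabi problem gives

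$$\varepsilon_b=\frac{|J_b\sin(\Lambda_b\tau/2)|}{\Lambda_b},\qquad \Lambda_b=\sqrt{J_b^2+(h_b-h_{b+1})^2}. \tag{4}$$

The following cases are verified in the Supplementary material.

- **(A) Uniform exchange.** If $J_b=J$ and $|J|\tau\le2\pi n<\tau\sqrt{J^2+4W^2}$ for some integer $n\ge1$, then $\kappa=1$. The weak links are created by the drive, on bonds that complete a whole number of Rabi cycles. For $J=1$ and $T=3$, the values used in Ref. [1], it suffices that $W\ge2.04$. Any $W>0$ suffices if $T$ is large enough.
- **(B) Random exchange.** If the $J_b$ are independent, with a common density bounded below near zero, then $\kappa=1$ for every $W$ and $T$. The same holds if $V$ is the staggered-field drive of Ref. [1] with such couplings.
- **(C) Both effects.** For the drive (3) with couplings as in (B) and $W>2\pi/T$, one has $\mathbb P(\varepsilon_b\le\varepsilon)\gtrsim\varepsilon\log(1/\varepsilon)$ for small $\varepsilon$.
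- **(D) Haar gates.** The minimal $U(1)$ Floquet circuit of Ref. [9], with open ends, has $\kappa=2$.

We work at infinite temperature, either in the full Hilbert space or in the sector $M_z=0$, and write $\mathcal N$ for the dimension. Draw a spin configuration $\sigma$ uniformly, and then draw $\sigma'$ with probability $|\langle\sigma'|U^t|\sigma\rangle|^2$. By unitarity, $\sigma'$ is also uniform.

We write $\langle\cdot\rangle$ for this average, $\mathbb E$ for the disorder average, and $\|Y\|_p=(\mathbb E\langle|Y|^p\rangle)^{1/p}$. For an observable $A$ that is diagonal in the spin basis, let $\Delta A=A(\sigma')-A(\sigma)$. Then

$$\langle(\Delta A)^2\rangle=\mathcal N^{-1}\,{\rm Tr}\,[A(t)-A]^2. \tag{5}$$

The magnetization transferred across bond $b$ is $Q_b=\Delta N_b$, with $Q_0=Q_L=0$.

For $M_g=\sum_xg(x)S^z_x$, Khintchine's inequality gives, in every sample,

$$\langle|\Delta M_g|^p\rangle^{1/p}\lesssim\Big(\sum_xg(x)^2\Big)^{1/2}. \tag{6}$$

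This also holds for $M_z=0$. There a uniform configuration is obtained by pairing the sites at random and orienting each pair independently, and the inequality applies to the orientations.

*Golden rule for a weak link.*—The central estimate does not use locality.

**Lemma 1.** *Let $N$ be a Hermitian matrix with spectrum in a translate of $\mathbb Z$, and let $V$ be unitary with $\|[N,V]\|\le\varepsilon<1$. For the evolution generated by $U_\theta=e^{i\theta N}V$ and every $t\ge1$,*

$$\int_0^{2\pi}\frac{d\theta}{2\pi}\,\langle|\Delta N|\rangle_t\le\frac{t\,\langle|\Delta N|\rangle_1}{1-\varepsilon^2}\le\frac{\varepsilon^2t}{1-\varepsilon^2}. \tag{7}$$

The proof applies Herman's subharmonicity argument [10] to a many-body determinant. For a single two-level system it reduces to a nonlinear Plancherel inequality of Szegő type; see Ref. [11].

*Proof.* Shift $N$ so that its eigenvalues $N_i$ are nonnegative integers, and work in its eigenbasis. Fix an integer $n$. Let $P$ project onto the index set $S=\{i:N_i\le n\}$, and put $P^\perp=1-P$. Consider the polynomial

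$$f(\zeta)={\det}_S\,[P(\zeta^NV)^tP].$$

By the Cauchy-Binet formula,

$$f(\zeta)=\sum_{S_1,\dots,S_{t-1}}\ \prod_{k=1}^t\zeta^{\,m(S_k)}\det V_{S_k,S_{k-1}},\qquad m(S')=\sum_{i\in S'}N_i ,$$

where $S_0=S_t=S$ and all index sets have size $|S|$. Among these sets, $S$ is the unique minimizer of $m$. Hence $\zeta^{-tm(S)}f(\zeta)$ is a polynomial whose value at zero is $(\det_S PVP)^t$. Jensen's formula gives

$$-\int\frac{d\theta}{2\pi}\log|{\det}_S\,PU_\theta^tP|^2\le-t\log|{\det}_S\,PVP|^2 .$$

For any unitary $G$, let $q_i\in[0,1]$ be the squared singular values of $P^\perp GP$ on the range of $P$. Then

$$-\log|{\det}_S\, PGP|^2=-\sum_i\log(1-q_i)\ge\|P^\perp GP\|_{\rm HS}^2 .$$

For $G=V$ we also need an upper bound. We have

$$P^\perp VP=\int_0^\infty e^{-sN}P^\perp[N,V]P\,e^{sN}\,ds,$$

and the integrand has norm at most $\varepsilon e^{-s}$. Thus $q_i\le\varepsilon^2$, and $-\log(1-q_i)\le q_i/(1-\varepsilon^2)$. Combining these estimates,

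$$\int\frac{d\theta}{2\pi}\,\|P^\perp U^t_\theta P\|_{\rm HS}^2\le\frac{t}{1-\varepsilon^2}\,\|P^\perp VP\|_{\rm HS}^2 .$$

Now sum over $n$. For any unitary $G$,

$$\sum_n\|P^\perp GP\|_{\rm HS}^2=\sum_{i,j}|G_{ij}|^2(N_i-N_j)_+=\frac{\mathcal N}2\langle|\Delta N|\rangle,$$

because $\langle\Delta N\rangle=0$. This proves the first inequality in (7). The second follows because $\Delta N$ is an integer, so that $\langle|\Delta N|\rangle_1\le\langle(\Delta N)^2\rangle_1\le\varepsilon^2$. ∎

In the chain, multiplying $U$ by $e^{i\theta N_b}$ shifts every kick angle left of bond $b$ by the same amount. This leaves the law of the kick unchanged. The average $\mathbb E_\varphi$ over the kick therefore contains an average over $\theta$. Since the kick commutes with $N_b$, Lemma 1 gives

$$\mathbb E_\varphi\langle|Q_b|\rangle\le2\varepsilon_b^2\,t\qquad\text{whenever }\varepsilon_b\le\tfrac12 . \tag{8}$$

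*Distributions of matrix elements.*—In this section $M_z=0$ and $L$ is large. Let $U|\alpha\rangle=e^{iE_\alpha}|\alpha\rangle$, and take $\omega_{\alpha\beta}=E_\alpha-E_\beta$ in $(-\pi,\pi]$. The weight of $A$ in a frequency window, including its diagonal elements, is

$$\nu_A(\Omega)=\mathcal N^{-1}\sum_{|\omega_{\alpha\beta}|\le\Omega}|A_{\alpha\beta}|^2 .$$

By (5), $\langle(\Delta A)^2\rangle_t=2\mathcal N^{-1}\sum|A_{\alpha\beta}|^2(1-\cos\omega_{\alpha\beta}t)$. Put $n=\lceil2\pi/\Omega\rceil$. For $|\omega|>\Omega$, the average of $\cos\omega t$ over $0\le t<n$ is at most $\pi/(n|\omega|)\le1/2$. Therefore

$$\nu_A(\Omega)\ge\langle A^2\rangle-\frac1n\sum_{t=0}^{n-1}\langle(\Delta A)^2\rangle_t . \tag{9}$$

To isolate the diagonal elements, we must control frequencies below the mean level spacing. The next lemma does so without any assumption on level statistics. It is proved in the Supplementary material.

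**Lemma 2.** *For $U_\theta=e^{i\theta N}V$ as in Lemma 1, with no restriction on $\|[N,V]\|$, and for $0<\Omega\le1$,*

$$\int_0^{2\pi}\frac{d\theta}{2\pi}\,\frac1{\mathcal N}\sum_{\alpha\ne\beta,\ |\omega_{\alpha\beta}|\le\Omega}|N_{\alpha\beta}|^2\le\frac{\mathcal N\Omega}{\pi}\langle N^2\rangle . \tag{10}$$

Let $m_{2p}$ be the $2p$-th moment of $\langle\alpha|S^z_x|\alpha\rangle$, pooled over eigenstates, sites and disorder. The mean is zero, so $m_2$ is the variance.

**Theorem 1.** *For every integer $p\ge1$,*

$$m_{2p}\gtrsim L^{1-p}\big(\sqrt L/\mathcal N\big)^{\kappa/2}. \tag{11}$$

*Proof.* Let $\Omega\le L^{-z}$, and set $\varepsilon^2=c_1\sqrt L\,\Omega$ with $c_1$ a small constant. Let $\mathcal E$ be the event that some even bond $b\in[L/4,3L/4]$ has $\varepsilon_b\le\varepsilon$. By (2),

$$\mathbb P(\mathcal E)\gtrsim\min(1,L\varepsilon^\kappa)\gtrsim(L^z\Omega)^{\kappa/2}.$$

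On $\mathcal E$, fix such a bond. It has $\langle N_b^2\rangle=b(L-b)/[4(L-1)]\ge3L/64$. Hölder's inequality, with (8) for the first moment and (6) for the fourth, gives

$$\mathbb E_\varphi\langle Q_b^2\rangle\lesssim(\varepsilon^2t)^{2/3}L^{2/3}.$$

For $t\le2\pi/\Omega$ the right side is of order $c_1^{2/3}L$ at most. For small $c_1$, Eq. (9) then yields

$$\mathbb E_\varphi\,\nu_{N_b}(\Omega)\ge\tfrac34\langle N_b^2\rangle\qquad\text{on }\mathcal E. \tag{12}$$

Take $\Omega=1/\mathcal N$. By Lemma 2, the off-diagonal elements contribute at most $\langle N_b^2\rangle/\pi$ to the left side. The diagonal elements therefore contribute $\gtrsim L$.

By Cauchy-Schwarz, $(N_b)_{\alpha\alpha}^2\le L\sum_x(S^z_x)_{\alpha\alpha}^2$. Conditioned on $\mathcal E$, the pooled second moment is thus $\gtrsim1/L$, and by convexity the $2p$-th moment is $\gtrsim L^{-p}$. Multiplying by $\mathbb P(\mathcal E)$ proves (11). ∎

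For $\kappa<2$ the variance exceeds the ETH value $1/\mathcal N$ by a factor exponential in $L$. In cases (A)–(C) it is $\gtrsim\mathcal N^{-1/2}$. Moreover, the exponential rate in (11) is the same for all moments. The moments therefore cannot be those of a Gaussian, or of any other fixed shape with finite moments, rescaled to an exponentially small width.

*Anomalous spin transport.*—We measure transport by the transferred magnetization and by the moments of the correlation profile,

$$X_a(t)=\frac1L\sum_{x,y}|x-y|^a\,\mathbb E\,C_{xy}(t),\qquad C_{xy}(t)=2^{-L}\,{\rm Tr}\,[S^z_x(t)S^z_y].$$

The moment $X_2$ is the site average of the mean square displacement of Ref. [1]. Diffusion would give $\mathbb E\langle Q_b^2\rangle\sim t^{1/2}$ and $X_a\sim t^{a/2}$.

**Theorem 2.** *The following bounds hold uniformly in $L$, for all $t\ge2$.*

*(i) For every bond and $1\le r<2z$, in the full space or for $M_z=0$,*

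$$\mathbb E\langle|Q_b|^r\rangle\lesssim t^{r/(2z)} . \tag{13}$$

*(ii) If $\kappa<2$ and $0<a<(4+\kappa)/(2+\kappa)$, then*

$$0\le X_a(t)\lesssim t^{a/z}. \tag{14}$$

*(iii) If $\kappa<2$ and $V$ is a local circuit of fixed depth, such as (3), then $X_2(t)\lesssim t^{3\kappa/(2+\kappa)}$. In case (C),*

$$X_2(t)\lesssim t/(\log t)^{4/3}. \tag{15}$$

The full proof is in the Supplementary material, but the exponent has a simple origin. Within a distance $\ell$ of any bond there is typically a link of strength $\ell^{-1/\kappa}$. The transfers across the bond and across the link differ by the change in the magnetization stored between them, which is of order $\sqrt\ell$. This use of bottlenecks follows Ref. [5]. Together with (8) it gives

$$|Q_b|\lesssim\sqrt\ell+t\,\ell^{-2/\kappa},$$

and the two terms balance at $\ell=t^{1/z}$.

Transport is thus subdiffusive for all $\kappa<4/3$. With the norm estimate $\varepsilon t$ in place of (8), the same balance would require $\kappa<2/3$, which excludes every bounded density of link strengths.

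In cases (A)–(C), the variance of $Q_b$ and the mean displacement $X_1$ grow at most as $t^{2/5}$. In case (C), the Green-Kubo diffusion constant also vanishes, by (15). For the Haar circuit (D), Eq. (13) gives a dynamical exponent of at least $3/2$, which excludes ballistic transport.

*Anomalous thermalization.*—We return to $M_z=0$ and large $L$, and consider the low-frequency weight of a local spin,

$$w(\Omega)=\frac1L\sum_x\mathbb E\,\nu_{S^z_x}(\Omega).$$

**Theorem 3.** *For $0<\Omega\le1$,*

$$w(\Omega)\gtrsim\begin{cases}\Omega^{1/z},&\Omega\ge L^{-z},\\[2pt] L^{-1}(L^z\Omega)^{\kappa/2},&\Omega\le L^{-z}.\end{cases} \tag{16}$$

*Proof.* For an interval $I$ with magnetization $M_I$, Cauchy-Schwarz gives $\nu_{M_I}\le|I|\sum_{x\in I}\nu_{S^z_x}$. The second line of (16) follows from this inequality, Eq. (12) and the bound on $\mathbb P(\mathcal E)$.

For the first line, set $\ell=\lceil c_2\Omega^{-1/z}\rceil$ with $c_2$ a large constant. If $\ell>L/2$, then $w(\Omega)\ge w(L^{-z})\gtrsim1/L\gtrsim\Omega^{1/z}$.

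Otherwise, every interval of length $\ell$ has $\langle M_I^2\rangle\ge\ell/8$. Since $\Delta M_I$ is a difference of two transfers, Eq. (13) gives $\mathbb E\langle(\Delta M_I)^2\rangle\le\ell/16$ for all $t\le2\pi/\Omega$. By (9), $\mathbb E\,\nu_{M_I}(\Omega)\ge\ell/16$. Hence $\sum_{x\in I}\mathbb E\,\nu_{S^z_x}(\Omega)\ge1/16$. The chain contains at least $L/(2\ell)$ disjoint intervals of this length, so $w(\Omega)\ge1/(32\ell)$. ∎

Let $C(t)$ be the autocorrelation function of $S^z_x$, averaged over sites and disorder. The normalized Fejér kernel is nonnegative, and it exceeds $1/2$ for $|\omega|\le1/n$. Consequently,

$$\frac1n\sum_{|t|<n}\Big(1-\frac{|t|}n\Big)C(t)\ge\tfrac12\,w(1/n)\gtrsim n^{-1/z}\qquad(1\le n\le L^z).$$

Any power-law decay in the thermodynamic limit must therefore have $\gamma\le1/z$. For $\kappa=1$ this is $\gamma\le2/5$, below the diffusive value $1/2$.

Equation (16) also tests the modified ETH of Refs. [1,2]. Suppose that the window $\Omega=L^{-z}$ contains of order $\mathcal N^2\Omega$ matrix elements, with mean square $L^{2\delta}/\mathcal N$. Then (16) forces $\delta\ge(z-1)/2$. This is the relation $\delta=(1-\gamma)/(2\gamma)$, evaluated at $\gamma=1/z$ and read as a lower bound. For $\kappa=1$ it gives $\delta\ge3/4$.

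However, this scaling cannot persist down to the level spacing. At $\Omega=1/\mathcal N$ it would give $w\sim L^{2\delta}/\mathcal N$, whereas (16) gives $w\gtrsim\mathcal N^{-\kappa/2}$. For $\kappa<2$, a power-law correction to ETH can describe typical samples at best, and not the disorder average.

*Discussion.*—We have proved subdiffusion and anomalous matrix-element statistics for driven Heisenberg chains at arbitrary coupling. The kick can even be weak. If the differences $\varphi_b-\varphi_{b+1}$ are independent, with a common density bounded on the circle, the averages in Lemmas 1 and 2 only acquire a constant factor. All three theorems then survive, with $\Omega$ a small multiple of $1/\mathcal N$ in the proof of Theorem 1.

Several questions remain open.

1. The proofs need both the kick and the weak links, so they do not cover the unkicked, uniform-exchange drive simulated in Ref. [1].
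2. The results are bounds on how fast the chain can relax. They hold whether or not it eventually thermalizes, and they do not exclude localization.
3. The resistor picture [3,4] predicts the exponent $1+2/\kappa$ for $\kappa<2$, which is $3$ at $\kappa=1$. Reaching it by our method would require the transfer through a link to grow as $\sqrt{\varepsilon^2t}$ at late times.
4. For general $\kappa=1$ circuits, we obtain subdiffusive scaling of $X_a$ for $a<5/3$, but only $X_2\lesssim t$. The mean square displacement is proved sublinear for $\kappa<1$ and in case (C).

## Supplementary material

*Weak links in the examples.*—In (3), $N_b$ commutes with every gate except the one on bond $b$. On the states $\uparrow\downarrow$ and $\downarrow\uparrow$, that gate is $\exp[-i\tau(J_b\sigma^x+d\,\sigma^z)/2]$ up to a phase, where $d=h_b-h_{b+1}$. The norm of its commutator with $N_b$ is the modulus of its off-diagonal element, which is (4). Different even bonds involve independent variables. The density of $d$ is bounded below on compact subsets of $(-2W,2W)$.

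In case (A), $\varepsilon_b$ is a Lipschitz function of $d$. It vanishes at $d=[(2\pi n/\tau)^2-J^2]^{1/2}\in[0,2W)$, so (2) holds with $\kappa=1$.

In case (B), Eq. (4) gives $\varepsilon_b\le\tau|J_b|/2$. For the drive of Ref. [1], Duhamel's formula allows the choice $\varepsilon_b=T|J_b|/2$. Both give $\kappa=1$.

In case (C), put $\Lambda_*=2\pi/\tau<2W$. Fix a small $J_b$ and a small $u>0$. Since $|\partial\Lambda_b/\partial d|\le1$, the event $|\Lambda_b-\Lambda_*|\le u$ has probability $\gtrsim u$. On this event $\varepsilon_b\lesssim|J_b|u$. Hence $\mathbb P(\varepsilon_b\le\varepsilon\mid J_b)\gtrsim\varepsilon/|J_b|$ for $|J_b|$ between a fixed multiple of $\varepsilon$ and a small constant. Integration over $J_b$ gives $\varepsilon\log(1/\varepsilon)$.

In case (D), $\varepsilon_b^2$ is uniform on $[0,1]$. The odd layer covers every site, so by Haar invariance an independent kick can be inserted without changing the law of $U$.

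*Sum over bottlenecks.*—Let $Y=\sum_bu_bQ_b$, where the weights are deterministic, satisfy $|u_b|\le1$, and are supported on $R$ consecutive bonds. We prove Theorem 2(i) and, for $\kappa<2$, the bound

$$\|Y\|_2^2\lesssim R\,(t\sqrt R)^\beta,\qquad\beta=\frac{2\kappa}{2+\kappa}. \tag{S1}$$

Put $\ell_j=2^j$ and $\eta_j=\ell_j^{-1/\kappa}/2$. Call every bond a $0$-cut. For $j\ge1$, the $j$-cuts are the left end $b=0$ and the even bonds with $\varepsilon_b\le\eta_j$. These sets are nested.

Let $\pi_j(b)$ be the last $j$-cut at or to the left of $b$. Let $\lambda_j(b)$ be the number of bonds $b'$ with $\pi_j(b')=\pi_j(b)$. Each even bond is a $j$-cut independently, with probability $\gtrsim1/\ell_j$. Thus $\lambda_j(b)$ has geometric tails, and $\|\lambda_j(b)\|_p\lesssim\ell_j$ for every $p$.

Define $Y_j=\sum_bu_bQ_{\pi_j(b)}$ and $D_j=Y_j-Y_{j+1}$, so that $Y_0=Y$. The cuts do not depend on the kick, so (8) gives

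$$\|Y_j\|_1+\|D_j\|_1\lesssim R\,t\,\eta_j^2\qquad(j\ge1). \tag{S2}$$

In particular, $Y=\sum_{j\ge0}D_j$ in $L^1$.

Next, $D_j=\Delta M_g$ with $g=\sum_bu_b\mathbf 1_{I_b}$, where $I_b$ is the interval of sites $(\pi_{j+1}(b),\pi_j(b)]$. We have $|I_b|\le\lambda_{j+1}(b)$. Also, $I_b$ can meet $I_{b'}$ only if $\pi_{j+1}(b)=\pi_{j+1}(b')$. Therefore

$$\sum_xg(x)^2\le\sum_{b:\,u_b\ne0}\lambda_{j+1}(b)\,\min\{R,\lambda_{j+1}(b)\}.$$

Apply (6) at fixed disorder, and then Minkowski's inequality to the disorder average. For every $p\ge2$ and $j\ge0$ this gives

$$\|D_j\|_p\lesssim\big[R\,\ell_j\min(R,\ell_j)\big]^{1/2}. \tag{S3}$$

We sum these bounds as follows. Suppose that for some $A,s>0$ and $\ell_*\ge1$,

$$\|D_j\|_p\lesssim A\ell_j^s\quad\text{for all }j,p,\qquad \|D_j\|_1\lesssim A\ell_j^s\,(\ell_*/\ell_j)^{s+2/\kappa}\quad\text{for }\ell_j>\ell_* .$$

The terms with $\ell_j\le\ell_*$ sum to $\lesssim A\ell_*^s$ in every $L^r$. For the other terms, interpolate with $1/r=\vartheta+(1-\vartheta)/p$ to obtain

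$$\|D_j\|_r\lesssim A\ell_*^s\,(\ell_j/\ell_*)^{s-\vartheta(s+2/\kappa)} .$$

As $p\to\infty$, $\vartheta\to1/r$. For $r<1+2/(\kappa s)$ we can therefore fix $p$ so that the exponent is negative. The series is then geometric, and

$$\|Y\|_r\lesssim A\ell_*^s . \tag{S4}$$

For $R=1$, Eqs. (S2) and (S3) give the hypotheses with $A=1$, $s=1/2$ and $\ell_*=t^{1/z}$. The allowed range is $r<2z$, which proves (13).

For general $R$, they give the hypotheses with $A=\sqrt R$, $s=1$ and $\ell_*=(t\sqrt R)^{\kappa/(2+\kappa)}$. The value $r=2$ is allowed when $\kappa<2$, which proves (S1).

In case (C), take instead $\eta_j=1/(2j\ell_j)$ for $j\ge1$. The probability of a $j$-cut is still $\gtrsim1/\ell_j$, so (S2) and (S3) remain valid. For $R\lesssim t$, choose $A=\sqrt R$, $s=1$ and $\ell_*=t^{1/2}(\log t)^{-2/3}$. If $\ell_j>\ell_*$, then $j\gtrsim\log t$, and (S2) gives $\|D_j\|_1\lesssim\sqrt R\,\ell_j(\ell_*/\ell_j)^3$. Thus (S4) yields

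$$\|Y\|_2^2\lesssim R\,t/(\log t)^{4/3}. \tag{S5}$$

*Moments of the correlation profile.*—Here we use the full Hilbert space. Conservation of magnetization makes every row and column of $C_{xy}$ sum to $1/4$. By (5), for any real function $f$,

$$\sum_{x,y}[f(x)-f(y)]^2C_{xy}(t)=\langle(\Delta M_f)^2\rangle,\qquad\Delta M_f=\sum_{b=1}^{L-1}[f(b)-f(b+1)]\,Q_b . \tag{S6}$$

Take the tent functions $f_{R,v}(x)=(1-|x-v|/R)_+$, with $R>0$ and $v\in\mathbb R$. By scaling,

$$\int dv\,[f_{R,v}(x)-f_{R,v}(y)]^2=R\,k(|x-y|/R),$$

where $k(s)$ is comparable to $\min(s^2,1)$. Multiply by $R^{a-2}$ and integrate over $R$. For $0<a<2$ the result is $c_a|x-y|^a$, with $0<c_a<\infty$. Hence

$$c_aX_a(t)=\frac1L\int_0^\infty dR\,R^{a-2}\int dv\,\|\Delta M_{f_{R,v}}\|_2^2\ \ge0 .$$

By (6), the inner integral is $\lesssim LR$ for all $R$.

For $R\ge1$ there is a second bound. The weights in (S6) are at most $1/R$ and occupy $\lesssim\min(R,L)$ consecutive bonds. They vanish unless $v$ lies in an interval of length $L+2R$. By (S1), the inner integral is then

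$$\lesssim LR^{-1}(t\sqrt R)^\beta=LR\,(t/R^z)^\beta,$$

where we used $z\beta=2-\beta/2$. Combining the two bounds,

$$X_a(t)\lesssim\int_0^\infty dR\,R^{a-1}\min\{1,(t/R^z)^\beta\}\lesssim t^{a/z}$$

for $a<z\beta=(4+\kappa)/(2+\kappa)$. This proves Theorem 2(ii).

For part (iii), Eq. (S6) with $f(x)=x$ gives $X_2=L^{-1}\|\sum_bQ_b\|_2^2$. Polarizing (5) gives

$$\langle Q_bQ_{b'}\rangle=2^{-L}\,{\rm Tr}\,\big[(N_b(t)-N_b)(N_{b'}(t)-N_{b'})\big].$$

For a local circuit of fixed depth, $N_b(t)-N_b$ is traceless and supported within a distance $O(t)$ of $b$. The covariance therefore vanishes beyond a distance $R=O(t)$.

Divide the bonds into consecutive cells of $R$ bonds, with the last cell possibly shorter. Let $Y^{(i)}$ be the sum of $Q_b$ over cell $i$. Only adjacent cells are correlated, so

$$X_2\le\frac3L\sum_i\|Y^{(i)}\|_2^2 .$$

Equation (S1) now gives $X_2\lesssim t^{3\beta/2}=t^{3\kappa/(2+\kappa)}$, and (S5) gives (15). ∎

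*Level dynamics.*—We prove Lemma 2 using the Pechukas-Yukawa equations [12] and a pair functional modeled on interaction Morawetz estimates [13].

A real-analytic family of unitary matrices has analytic eigenphases and analytic orthonormal eigenvectors [14]. Differentiating the eigenvalue equation of $U_\theta$ gives

$$E_\alpha'=N_{\alpha\alpha},\qquad(1-e^{-i\omega_{\alpha\gamma}})\,\langle\gamma|\partial_\theta\alpha\rangle=iN_{\gamma\alpha}\quad(\gamma\ne\alpha).$$

Outside a finite set of $\theta\in[0,2\pi]$, two eigenvalues coincide only if their branches coincide identically. For such a pair, $N_{\gamma\alpha}=0$ and $N_{\gamma\gamma}=N_{\alpha\alpha}$. So $N$ acts as a scalar on each eigenspace, and the choice of eigenbasis is immaterial. Omitting these pairs,

$$E_\alpha''=\sum_{\gamma\ne\alpha}|N_{\alpha\gamma}|^2\cot(\omega_{\alpha\gamma}/2).$$

For $0<\rho<1$, let $a(\omega)=-2\sum_{n\ge1}\rho^n\cos(n\omega)/n^2$. Then $a''=p_\rho-1$, where $p_\rho(\omega)=\sum_{n\in\mathbb Z}\rho^{|n|}e^{in\omega}\ge0$ is the Poisson kernel. The function

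$$F(\theta)=\sum_{\alpha,\beta}a(E_\alpha-E_\beta)=-2\sum_{n\ge1}\frac{\rho^n}{n^2}\,|{\rm Tr}\,U_\theta^n|^2$$

is smooth and $2\pi$-periodic. With $B(E)=\sum_\beta a'(E-E_\beta)$, its second derivative is

$$F''=\sum_{\alpha,\beta}[p_\rho(\omega_{\alpha\beta})-1](N_{\alpha\alpha}-N_{\beta\beta})^2+\sum_{\alpha\ne\gamma}|N_{\alpha\gamma}|^2\cot\frac{\omega_{\alpha\gamma}}2\,[B(E_\alpha)-B(E_\gamma)].$$

The first sum is at least $-2\mathcal N\sum_\alpha N_{\alpha\alpha}^2$.

The second summand is symmetric in $\alpha$ and $\gamma$, so assume $\omega=\omega_{\alpha\gamma}>0$. Integrate $B'(E)=\sum_\beta p_\rho(E-E_\beta)-\mathcal N$ from $E_\gamma$ to $E_\gamma+\omega$. Keeping only the positive terms with $\beta=\alpha,\gamma$ gives

$$B(E_\alpha)-B(E_\gamma)\ge2\int_0^\omega p_\rho-\mathcal N\omega .$$

Since $\omega\cot(\omega/2)\le2$, we obtain

$$F''\ge-2\mathcal N\,{\rm Tr}\,N^2+2\sum_{\alpha\ne\gamma}|N_{\alpha\gamma}|^2\,\Big|\cot\frac{\omega_{\alpha\gamma}}2\Big|\int_0^{|\omega_{\alpha\gamma}|}p_\rho .$$

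The integral of $F''$ over a period vanishes. As $\rho\to1$, the last integral tends to $\pi$, so Fatou's lemma gives

$$\int_0^{2\pi}\frac{d\theta}{2\pi}\,\frac1{\mathcal N}\sum_{\alpha\ne\gamma}|N_{\alpha\gamma}|^2\,\Big|\cot\frac{\omega_{\alpha\gamma}}2\Big|\le\frac{\mathcal N}\pi\langle N^2\rangle .$$

Finally, $|\cot(\omega/2)|\ge1/\Omega$ for $0<|\omega|\le\Omega\le1$, which proves (10). ∎
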